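\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Conv}{Conv}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tL}{\widetilde{\Lambda}}
\newcommand{\K}{\mathscr{K}}

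\begin{document}

\title{Lattice sums of hyperplane arrangements over convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Komori, Matsumoto and Tsumura showed that the lattice sum of an integral hyperplane arrangement, taken over expanding cubes, converges and is given by an explicit generating function, provided that the twist avoids certain walls. We remove the restriction on the twist and replace the cube by any convex body. On the walls the sum is a combination of its one-sided limits, with explicit weights depending on the body. We obtain the generating function at every point, an optimal error term uniform in the body, and an optimal bound for the partial sums uniform in both the body and the twist. Convergence and boundedness extend to irrational arrangements without small denominators. For symmetric bodies the weights are bounded in terms of the rank alone; they are non-negative up to rank three, and can be negative from rank four on.
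\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

Special values of Witten zeta-functions, and of zeta-functions of root systems, are computed from sums of reciprocals of products of linear forms over a lattice. Komori, Matsumoto and Tsumura \cite{KMT} attached such a sum, twisted by a vector $\y$, to every spanning family of affine forms with integral linear parts. As it need not converge absolutely, they summed it over expanding cubes. Their main theorems give convergence, continuity and an explicit evaluation when $\y$ lies outside a certain union of hyperplanes, which we call the walls. Whenever there are walls, the untwisted case $\y=0$ is among the cases left out.

The aim of this paper is to treat every $\y$, and every convex body in place of the cube. Two small cases show what is involved. Write $e(x)=e^{2\pi\ii x}$. The sums
\[
\sum_{0<|m|\le N}\frac{e(my)}{m}
\]
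are bounded uniformly in $N$ and $y$, and on the wall $y=0$ they converge to the mean of the one-sided limits $\pm\pi\ii$. In rank two the rule of the mean already fails. We shall see that
\begin{equation}\label{eq:dilog}
\lim_{N\to\infty}\sum_{\substack{|m|,|n|\le N\\ m(m+2n)\ne0}}\frac{1}{m(m+2n)}
=\Li_2\Bigl(\frac12\Bigr)-\Li_2\Bigl(-\frac12\Bigr),
\end{equation}
whereas the four one-sided limits of the twisted series are $\pm\pi^2/2$ and have mean $0$. If the squares are replaced by discs, the limit becomes $\pi\arctan(1/2)$. In higher rank the value on the walls can even exceed all the values off the walls (Example \ref{ex:2}).

We prove that the limit always exists and is a weighted sum of one-sided limits. The weights depend neither on $\y$ nor on the exponents, so there is again a single generating function. We also determine the size of the error term, and the extent to which the partial sums stay bounded.

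Let us describe the earlier work. Off the walls, sums of this kind were evaluated by residues by Szenes \cite{Sz} and Brion and Vergne \cite{BrV}. Boysal and Vergne \cite{BoV} treated them as distributions and computed their change across a wall. On the walls, the closest result is the $Q$-limit formula of Sczech \cite[Theorem 2]{Sc}, developed further in \cite{GS}. It concerns homogeneous forms, summed over regions on which a product of irrational linear forms is bounded, and it gives an average of one-sided limits. For rank at least two these regions are unbounded, so that cubes and other convex bodies are not covered. It is well known that radial summation leads to solid angles (see, e.g., \cite{DLR}). Romik and Scherer \cite{RS} computed the dependence of the Eisenstein series of weight two on the shape of the region of summation. Fourier inversion for discontinuous functions with convex summation was studied by Podkorytov and Mai Van Minh \cite{PM}, and we claim no novelty for the mere existence of the principal values in Section \ref{sec-4}. The main point of that section is a bound which is uniform in the body.

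\section{Notations and statement of main results}\label{sec-2}

Let $V=\R^r$, with the standard inner product. As in \cite{KMT}, a pair $f=(\vec f,\dot f)\in(V\setminus\{0\})\times\C$ stands for the function $f(\bv)=\langle\vec f,\bv\rangle+\dot f$. Let $\Lambda$ be a finite set of such pairs whose vectors span $V$. We call $\Lambda$ \emph{integral} if all $\vec f$ lie in $\Z^r$; this is the setting of \cite{KMT}. We call $\Lambda$ \emph{admissible} if, for each $f\in\Lambda$, either $\vec f$ is a real multiple of an integral vector or $\dot f\notin\R$. Equivalently, the non-zero values of each $f$ on $\Z^r$ are bounded away from $0$.

Let $\mathscr B$ be the set of $r$-element subsets $B\subset\Lambda$ whose vectors form a basis of $V$, and let $(\vec f^B)_{f\in B}$ be the dual basis. Put $\tL=\bigcap_{B\in\mathscr B}B$. For $f\in\tL$, the vectors $\vec g$ $(g\in\Lambda\setminus\{f\})$ span a hyperplane $\mathfrak H_f$, and its normal vector $f^*=\vec f^B$ does not depend on $B$. We fix non-negative integers $\bk=(k_f)_{f\in\Lambda}$ and put
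\[
P=\{f\in\tL\mid k_f=1\},\qquad P(\y)=\{f\in P\mid \y\in\mathfrak H_f+\Z^r\}.
\]
The walls consist of those $\y$ for which $P(\y)\neq\emptyset$.

A \emph{convex body} is a compact convex set with the origin in its interior. It is \emph{symmetric} if $K=-K$. In any dimension, $|x|$ is the maximum norm and $W_T=\{|x|\le T\}$. For $2\le R\le M$, let $\K(R,M)$ be the set of convex bodies with $W_R\subset K\subset W_M$.

\begin{definition}
Put $p_k(z)=z^{-k}$ for $k\ge1$ and $z\ne0$, $p_0(0)=-1$, and $p_k(z)=0$ in the other cases. For a convex body $K\subset V$ and $\y\in V$ let
\[
Z(K;\y)=\sum_{\bv\in K\cap\Z^r}e(\langle\y,\bv\rangle)\prod_{f\in\Lambda}p_{k_f}(f(\bv)),
\qquad S_K(\y)=\lim_{N\to\infty}Z(NK;\y).
\]
\end{definition}

The sum $S(\bk,\y;\Lambda)$ of \cite{KMT} is $S_{W_1}(\y)$. For $J\subset\tL$ we put
\[
\omega_J(K)=\lim_{\delta\to0+}\int_{\substack{\sum_{f\in J}u_ff^*\in K\\ |u_f|>\delta\ (f\in J)}}\ \prod_{f\in J}\frac{du_f}{u_f},\qquad \omega_\emptyset(K)=1.
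\]
The limit exists by Lemma \ref{lm:pv}, and is unchanged when $K$ is dilated. The \emph{weights} of $K$ are
\begin{equation}\label{eq:weight}
w_\ep(K)=2^{-\sharp\tL}\sum_{J\subset\tL}\omega_J(K)\prod_{f\in J}\frac{\ep_f}{\pi\ii}
\qquad(\ep\in\{\pm1\}^{\tL}).
\end{equation}
By orthogonality of characters,
\begin{equation}\label{eq:moment}
\sum_\ep w_\ep(K)\prod_{f\in J}(\pi\ii\,\ep_f)=\omega_J(K).
\end{equation}
In particular the weights add up to $1$.

\begin{theorem}\label{thm:conv}
Let $\Lambda$ be admissible. Then $S_K(\y)$ exists for every convex body $K$ and every $\y\in V$. Moreover the following hold.

{\rm(i)} If $\sgn\langle\phi,f^*\rangle=\ep_f$ for all $f\in\tL$, then $S^\ep(\y)=\lim_{c\to0+}S_K(\y+c\phi)$ exists and is independent of $K$ and of the choice of $\phi$. We have
\begin{equation}\label{eq:main}
S_K(\y)=\sum_\ep w_\ep(K)S^\ep(\y).
\end{equation}

{\rm(ii)} The following conditions on $\y$ are equivalent: $S_K(\y)$ is independent of $K$; $S^\ep(\y)$ is independent of $\ep$; $S_K$ is continuous at $\y$ for one (or every) $K$. They are satisfied if $P(\y)=\emptyset$.
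\end{theorem}

\begin{theorem}\label{thm:bdd}
Let $\Lambda$ be admissible and $R\ge R_0(\Lambda)$. If $K\in\K(R,M)$ and $-K\subset\lambda K$, then
\begin{equation}\label{eq:bdd}
\sup_{\y\in V}|Z(K;\y)|\ll_{\Lambda,\bk}(1+\log\lambda)^{\sharp P}+\frac{(\log M)^{r-1}}{R}.
\end{equation}
In particular, for each fixed $K$ the sums $Z(NK;\y)$ are bounded in $N$ and $\y$.
\end{theorem}

Now let $\Lambda$ be integral. Take $\phi\in V$ with $\langle\phi,\vec f^B\rangle\ne0$ for all $f\in B\in\mathscr B$. Let $\{\y\}_{B,f}$ be $\{\langle\y,\vec f^B\rangle\}$ or $1-\{-\langle\y,\vec f^B\rangle\}$ according as $\langle\phi,\vec f^B\rangle$ is positive or negative, where $\{\cdot\}$ is the fractional part. With $z_f=t_f-2\pi\ii\dot f$, the generating function of \cite{KMT} is
\begin{multline}\label{eq:F}
F_\phi(\bt,\y)=\sum_{B\in\mathscr B}\Bigl(\prod_{g\in\Lambda\setminus B}\frac{t_g}{z_g-\sum_{f\in B}z_f\langle\vec g,\vec f^B\rangle}\Bigr)\\
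\times\frac1{\sharp(\Z^r/\langle\vec B\rangle)}\sum_{\bm\in\Z^r/\langle\vec B\rangle}\ \prod_{f\in B}\frac{t_f\exp(z_f\{\y+\bm\}_{B,f})}{\exp(z_f)-1},
\end{multline}
where $\langle\vec B\rangle=\sum_{f\in B}\Z\vec f$. By \cite[Theorems 2.4 and 2.5]{KMT}, it is holomorphic near $\bt=0$ for every $\y$, and off the walls
\begin{equation}\label{eq:KMT}
S_{W_1}(\y)=\Bigl(\prod_{f\in\Lambda}-(2\pi\ii)^{k_f}\Bigr)[\bt^{\bk}]F_\phi(\bt,\y).
\end{equation}
Here $[\bt^\bk]$ denotes the coefficient of $\prod_ft_f^{k_f}$. For each $\ep$ choose such a vector $\phi(\ep)$ with $\sgn\langle\phi(\ep),f^*\rangle=\ep_f$ $(f\in\tL)$, and put
\[
F_K(\bt,\y)=\sum_\ep w_\ep(K)F_{\phi(\ep)}(\bt,\y).
\]
Finally let
\[
E_m=\frac{(\log M)^m(\log R)^{r-1-m}}{R}\quad(0\le m\le r-1),\qquad E_r=E_{r-1}.
\]

\begin{theorem}\label{thm:int}
Let $\Lambda$ be integral.

{\rm(i)} For every convex body $K$ and every $\y\in V$,
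\[
S_K(\y)=\Bigl(\prod_{f\in\Lambda}-(2\pi\ii)^{k_f}\Bigr)[\bt^{\bk}]F_K(\bt,\y).
\]

{\rm(ii)} Uniformly for $M\ge R\ge R_0(\Lambda)$ and $K\in\K(R,M)$,
\[
Z(K;\y)=S_K(\y)+O_{\Lambda,\bk,\y}(E_{\sharp P(\y)}).
\]

{\rm(iii)} This error term is optimal. Let $\Lambda$ consist of the coordinate functions, let all $k_f=1$, and let $0\le m\le r-1$. There is a $\y$ with $\sharp P(\y)=m$ such that, whenever $R\ge2$ and $M\ge4rR$, some symmetric $K\in\K(R,M)$ satisfies $|Z(K;\y)-S_K(\y)|\ge E_m/(9r)$.
\end{theorem}

Thus $Z(NK;\y)=S_K(\y)+O((\log N)^{r-1}/N)$ at every point, and Example \ref{ex:3} shows that this is sharp even for cubes. Off the walls the error term does not involve $M$, so the series converges to the same value along \emph{every} increasing sequence of convex bodies exhausting $V$. Both terms in \eqref{eq:bdd} are sharp as well (Remark \ref{rem:sharp}).

For symmetric $K$ we have $\omega_J(K)=0$ when $\sharp J$ is odd, so the weights are real. Our last theorem tells how far \eqref{eq:main} is from being a true average.

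\begin{theorem}\label{thm:wt}
Let $c_n$ be the supremum of $\sum_\ep|w_\ep(K)|$ over all $r$, all $\Lambda$ with $\sharp\tL=n$, and all symmetric convex bodies $K$.

{\rm(i)} For $n\le3$ we have $c_n=1$, that is, all weights are non-negative.

{\rm(ii)} For $n\ge4$ we have $1<c_n<\infty$, and $\log c_n\asymp n\log n$.

{\rm(iii)} For the Euclidean ball, in any dimension, $w_\ep$ is the proportion of the unit sphere lying in the cone $\{\xi\mid\ep_f\langle\xi,f^*\rangle>0\ (f\in\tL)\}$.
\end{theorem}

\begin{remark}
Admissibility cannot simply be dropped. For the forms $v_1\pm\sqrt2v_2$ with $\bk=(2,2)$ and $\y=0$, all terms are non-negative and infinitely many are equal to $1$. For admissible $\Lambda$ which are not integral, we claim neither a closed formula nor a rate of convergence.
\end{remark}

Section \ref{sec-3} contains examples. Sections \ref{sec-4} and \ref{sec-5} supply the analytic tools, and the theorems are proved in Sections \ref{sec-6}--\ref{sec-8}. The results of \cite{KMT} are used only for Theorem \ref{thm:int}(i).

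\section{Examples}\label{sec-3}

Throughout this section all $k_f=1$, and $\Lambda$ is a basis, so that $\tL=P=\Lambda$.

\begin{example}\label{ex:1}
Let $r=2$, $f_1=v_1+\alpha$ and $f_2=v_1+2v_2+\beta$ with $\alpha,\beta\in\C\setminus\Z$. In the coordinates $u_j=\langle\vec f_j,\bv\rangle$ the square $W_1$ is given by $|u_1|\le1$, $|u_2-u_1|\le2$. Hence
\[
\omega_\Lambda(W_1)=\int_{-1}^1\log\frac{2+x}{2-x}\,\frac{dx}x=2\Li_2\Bigl(\frac12\Bigr)-2\Li_2\Bigl(-\frac12\Bigr).
\]
From \eqref{eq:F} we find
\[
S^\ep(0)=\frac{\pi^2}2\Bigl((\cot\pi\alpha+\ii\ep_1)(\cot\pi\beta+\ii\ep_2)+\frac1{\sin\pi\alpha\sin\pi\beta}\Bigr),
\]
and so, by \eqref{eq:main} and \eqref{eq:moment},
\[
S_{W_1}(0)=\frac{\pi^2(1+\cos\pi\alpha\cos\pi\beta)}{2\sin\pi\alpha\sin\pi\beta}+\Li_2\Bigl(\frac12\Bigr)-\Li_2\Bigl(-\frac12\Bigr).
\]
For $\alpha=\beta=0$ we have instead $S^\ep(0)=-\pi^2\ep_1\ep_2/2$, which gives \eqref{eq:dilog}. For the disc, Theorem \ref{thm:wt}(iii) gives $\omega_\Lambda=2\pi\arctan(1/2)$.
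\end{example}

\begin{example}\label{ex:2}
Let $f_1=v_1$ and $f_j=v_1+v_j$ $(2\le j\le r)$. The cube becomes $|u_1|\le1$, $|u_j-u_1|\le1$. If $J\ne\emptyset$ and $f_1\notin J$, then $\omega_J(W_1)=0$. If $f_1\in J$ and $l=\sharp J$ is even, the substitution $x=\tanh(s/2)$ gives
\begin{equation}\label{eq:cube}
\begin{split}
\omega_J(W_1)&=\int_{-1}^1\Bigl(\log\frac{1+x}{1-x}\Bigr)^{l-1}\frac{dx}x
=\int_{-\infty}^\infty\frac{s^{l-1}ds}{\sinh s}\\
&=4(1-2^{-l})(l-1)!\,\zeta(l).
\end{split}
\end{equation}
For $l=2,4,6,8$ this equals $\pi^2/2$, $\pi^4/4$, $\pi^6/2$, $17\pi^8/8$. Consequently, for $r\ge4$,
\begin{equation}\label{eq:neg}
\sum_{\ep_1=\dots=\ep_4=1}w_\ep(W_1)=\frac1{16}\Bigl(1-\frac32+\frac14\Bigr)=-\frac1{64}.
\end{equation}
Off the walls the lattice sum is $\prod_j\pi\ii(1-2\{\langle\y,f_j^*\rangle\})$, of modulus less than $\pi^r$. On the other hand $S_{W_1}(0)=\omega_\Lambda(W_1)$, which for $r=8$ is $17\pi^8/8$.
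\end{example}

\begin{example}\label{ex:3}
Take the same $\Lambda$, with $r\ge2$, and $\y=(1/4,0,\dots,0)$. Then $S_{W_1}(\y)$ is a multiple of $\omega_{\Lambda\setminus\{f_1\}}(W_1)=0$. For a positive integer $N$, summation over $v_2,\dots,v_r$ gives
\[
Z(W_N;\y)=\sum_{m=1}^Ng(m)\bigl(e(m/4)+(-1)^re(-m/4)\bigr),\quad
g(x)=\frac1x\Bigl(\sum_{j>N}\frac{2x}{j^2-x^2}\Bigr)^{r-1}.
\]
At $x=m$ the inner sum is $\sum_{N-m<j\le N+m}1/j$. The Taylor coefficients of $g$ are non-negative, so $g$ is increasing and convex on $[0,N]$. Summing by parts twice, we get
\[
\sum_{m=1}^Ng(m)e(m/4)=\frac{g(N)e(N/4)}{1+\ii}+O\bigl(g(1)+g(N)-g(N-1)\bigr).
\]
Here $g(N)\sim(\log N)^{r-1}/N$, and the remainder is $O((\log N)^{r-2}/N)$. Therefore
\[
|Z(W_N;\y)-S_{W_1}(\y)|\sim(\log N)^{r-1}/N.
\]
\end{example}

\section{Principal values over convex bodies}\label{sec-4}

In this section all dimensions are at most $n$, and all implied constants are at most $(2n)^{Cn}$. The letter $C$ denotes absolute constants. Put
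\[
\rho(x)=\prod_j(1+|x_j|)^{-1},\qquad
q(x)=\begin{cases}1/x&(x\in\R,\ |x|>1),\\0&(x\in\R,\ |x|\le1).\end{cases}
\]

\begin{lemma}\label{lm:shell}
For a convex body $K\subset W_M$ in $\R^l$, $M\ge2$ and $0<s\le1$,
\[
\int_{K\setminus sK}\rho(x)\,dx\ll\log(1/s)(\log M)^{l-1}.
\]
\end{lemma}

\begin{proof}
Let $\Phi(s)=\int_{sK}\rho\,dx=\int_K\prod_j\frac{s}{1+s|x_j|}\,dx$. Then
\[
s\Phi'(s)=\sum_{j=1}^l\int_{sK}\frac{\rho(x)\,dx}{1+|x_j|}\le2l\bigl(2\log(1+M)\bigr)^{l-1}.
\]
Integrate against $ds/s$.
\end{proof}

\begin{lemma}\label{lm:slice}
Let $K\in\K(R,M)$ in $\R^l\times\R^d$, and let $b$ be a measurable function on $\R^l$ with $b\ll\rho$. Put $K_t=\{x\mid(x,t)\in K\}$ and $G(t)=\int_{K_t}b(x)\,dx$. Then $G\ll(\log M)^l$, and on $W_{R/2}$ the function $G$ has a Lipschitz constant $L\ll R^{-1}(\log M)^{l-1}$.
\end{lemma}

\begin{proof}
The first assertion is clear, and for $l=0$ the function $G$ is constant on $W_{R/2}$. Let $l\geq1$, let $t\ne t'$ lie in $W_{R/2}$, and put $s=2|t-t'|/R$. The point $t''=t'+(t'-t)/s$ lies in $W_R$, so $(0,t'')\in K$. If $(x,t)\in K$, then
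\[
\Bigl(\frac x{1+s},t'\Bigr)=\frac{(x,t)+s(0,t'')}{1+s}\in K.
\]
Thus $K_t\setminus K_{t'}\subset K_t\setminus(1+s)^{-1}K_t$, and likewise with $t$ and $t'$ exchanged. Now apply Lemma \ref{lm:shell}.
\end{proof}

For a convex body $K\subset\R^n$ and $\theta\in\R^n$ put
\[
\Omega_\delta(K;\theta)=\int_{x\in K,\ \min|x_j|>\delta}\frac{e(\langle\theta,x\rangle)}{x_1\cdots x_n}\,dx.
\]
We use the same notation for the sections $K\cap\R^J$ by coordinate subspaces, in which case only the coordinates in $J$ occur; the value is $1$ if $J=\emptyset$. The function
\[
\tau_\delta(\vartheta)=2\ii\int_\delta^1\sin(2\pi\vartheta x)\frac{dx}{x}
\]
is bounded for $0\le\delta\le1$ and $\vartheta\in\R$, and vanishes at $\vartheta=0$.

\begin{lemma}\label{lm:pv}
The limit $\Omega(K;\theta)=\lim_{\delta\to0+}\Omega_\delta(K;\theta)$ exists, and is continuous in $K$ for the Hausdorff metric. If $K\in\K(R,M)$, then $\Omega_\delta(K;\theta)\ll(\log M)^n$ for $0<\delta\le1$, and
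\begin{equation}\label{eq:trunc}
\Omega(K;\theta)=\sum_{J\subset\{1,\dots,n\}}\Omega_1(K\cap\R^J;\theta)\prod_{j\notin J}\tau_0(\theta_j)+O\Bigl(\frac{(\log M)^{n-2}}R\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Omega_\delta(sK;\theta)=\Omega_{\delta/s}(K;s\theta)$, we may assume throughout that $K\in\K(R,M)$. Divide the domain of integration according to $J=\{j\mid|x_j|>1\}$. Let $I$ be the complement of $J$, and $t=(x_j)_{j\in I}\in W_1$. Integration over the variables in $J$ gives
\[
G(t)=\int_{K_t}\prod_{j\in J}q(x_j)e(\theta_jx_j)\,dx_j,\qquad G(0)=\Omega_1(K\cap\R^J;\theta).
\]
If $I\ne\emptyset$, then $G$ has a Lipschitz constant $L\ll R^{-1}(\log M)^{n-2}$ on $W_1$, by Lemma \ref{lm:slice}.

For $U\subset I$, let $t^U$ be $t$ with the coordinates outside $U$ replaced by $0$, and put
\[
\Delta_U(t)=\sum_{U'\subset U}(-1)^{\sharp(U\setminus U')}G(t^{U'}).
\]
Then $G=\sum_U\Delta_U$, and $\Delta_U$ depends only on the coordinates in $U$. So the contribution of $J$ to $\Omega_\delta(K;\theta)$ is
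\[
\sum_{U\subset I}\ \prod_{j\in I\setminus U}\tau_\delta(\theta_j)\int_{\delta<|t_j|\le1\ (j\in U)}\Delta_U(t)\prod_{j\in U}e(\theta_jt_j)\frac{dt_j}{t_j}.
\]
The terms with $U=\emptyset$ give the sum in \eqref{eq:trunc}. For $U\ne\emptyset$, pairing the subsets $U'$ which differ in one given element shows that
\[
|\Delta_U(t)|\le2^nL\min_{j\in U}|t_j|\le2^nL\prod_{j\in U}|t_j|^{1/\sharp U}.
\]
Hence the integral converges absolutely at $\delta=0$, and is at most $(4n)^nL$ in modulus. This proves the existence of the limit and both estimates. If $K_\nu\to K$, the corresponding functions $G$ converge pointwise on $W_1$, because the slices pass through the interior of $K$. Continuity follows by dominated convergence.
\end{proof}

To remove the dependence on $M$ we shall put $K$ in John's position. This may move the coordinate hyperplanes arbitrarily close to each other, and the next lemma repairs the damage. It plays a role similar to that of the signed reduction to unimodular cones in \cite{GS}, but the number of terms is bounded.

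\begin{lemma}\label{lm:sign}
Let $a_1,\dots,a_l$ be real affine functions on $\R^n$ with linearly independent gradients. Then $\prod_i\sgn a_i(\xi)$ is almost everywhere a sum of at most $3\cdot l!$ functions of the form
\[
\pm\prod_{j\in J}\sgn\bigl(\theta_j-(A\xi)_j\bigr),
\]
where $J\subset\{1,\dots,n\}$, $\theta\in\R^n$ and $A\in GL_n(\R)$ depend on the term, and $\|A^{\pm1}\|\le(2n)^{Cn}$.
\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. A band of width $\delta$ around an equator covers a proportion at most $C\delta\sqrt n$ of the unit sphere. So there is a unit vector whose inner product with each normalized gradient is at least $(Cn^{3/2})^{-1}$ in modulus. After a rotation it is the last coordinate vector. Writing $\xi=(\xi',\xi_n)$, we then have $\sgn a_i=\pm\sgn(\xi_n-b_i(\xi'))$, where $b_i$ is affine and $\|\nabla b_i\|\le Cn^{3/2}$. When $\xi_n,b_1,\dots,b_l$ are distinct,
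\[
\prod_{i=1}^l\sgn(\xi_n-b_i)=\frac{1+(-1)^l}2+\sum_{i=1}^l\sgn(\xi_n-b_i)\prod_{j\ne i}\sgn(b_i-b_j).
\]
Indeed, as step functions of $\xi_n$, the two sides have the same jumps and the same mean of the limits at $\pm\infty$.

For fixed $i$, the functions $b_i-b_j$ $(j\ne i)$ on $\R^{n-1}$ have linearly independent gradients, and the induction hypothesis applies to them. A matrix $A'$ obtained in this way is extended to
\[
A\xi=(A'\xi',\ \xi_n-\langle\nabla b_i,\xi'\rangle).
\]
Each step multiplies the bound for $\|A^{\pm1}\|$ by at most $1+Cn^{3/2}$. The number $N_l$ of terms satisfies $N_0=1$ and $N_l\le1+lN_{l-1}$, so $N_l\le3\cdot l!$.
\end{proof}

Write $\widehat h(\xi)=\int h(x)e(\langle\xi,x\rangle)\,dx$. For a bounded measurable function $g$ on $\R^n$ we put
\[
\mathcal M_K(g)=\lim_{s\to0+}\int_{\R^n}g(\xi)\,\widehat{1_K}(\xi)\,\widehat\kappa(s\xi)\,d\xi,
\]
provided that the limit exists and is the same for all $\kappa\in C_c^\infty(\R^n)$ with $\int\kappa=1$. This is linear in $g$. The set of the functions $\widehat\kappa$ is stable under linear substitutions, so
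\begin{equation}\label{eq:cov}
\mathcal M_{AK}(g\circ{}^tA)=\mathcal M_K(g)\qquad(A\in GL_n(\R)).
\end{equation}

\begin{lemma}\label{lm:fourier}
If $g(\xi)=\prod_{j\in J}\sgn(\theta_j-\xi_j)$, then
\[
\mathcal M_K(g)=(\pi\ii)^{-\sharp J}\,\Omega(K\cap\R^J;\theta).
\]
\end{lemma}

\begin{proof}
The function $\widehat{1_K}(\xi)\widehat\kappa(s\xi)$ is the Fourier transform of the test function $\Psi=\int\kappa(z)1_{K+sz}\,dz$. The Fourier transform of $\mathrm{p.v.}\,1/x$ is $\pi\ii\sgn\xi$, whence
\begin{align*}
(\pi\ii)^{\sharp J}\int g\widehat\Psi\,d\xi
&=\mathrm{p.v.}\int_{\R^J}\Psi(x)\prod_{j\in J}e(\theta_jx_j)\frac{dx_j}{x_j}\\
&=\int\kappa(z)\,\Omega\bigl((K+sz)\cap\R^J;\theta\bigr)\,dz
\end{align*}
for small $s$. The last step is justified by the uniform bound for $\Omega_\delta$ in Lemma \ref{lm:pv}. Let $s\to0$ and use the continuity in the same lemma.
\end{proof}

\begin{prop}\label{prop:unif}
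If $K\subset\R^n$ is a convex body with $-K\subset\lambda K$, then
\[
|\Omega(K;\theta)|\le(2n)^{Cn}(1+\log\lambda)^n\qquad(\theta\in\R^n).
\]
If also $K\in\K(R,M)$, then $\Omega_1(K;\theta)\ll_n(1+\log\lambda)^n+R^{-1}(\log M)^{n-2}$, with some constant depending only on $n$.
\end{prop}

\begin{proof}
We have $\lambda\geq1$ and $K\subset\lambda(K\cap(-K))$. By John's theorem \cite{John}, a symmetric convex body in $\R^n$ lies between a centred ellipsoid and its dilate by $\sqrt n$. Hence some linear image $K'$ of $K$ lies between the Euclidean balls of radii $1$ and $\lambda\sqrt n$.

By Lemma \ref{lm:fourier} and \eqref{eq:cov}, we have $\Omega(K;\theta)=(\pi\ii)^n\mathcal M_{K'}(g)$, where $g$ is a product of the signs of $n$ affine functions with independent gradients. Decompose $g$ by Lemma \ref{lm:sign}, and apply \eqref{eq:cov} and Lemma \ref{lm:fourier} to each term. This expresses $\Omega(K;\theta)$ as a sum of at most $3\cdot n!$ terms
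\[
\pm(\pi\ii)^{n-\sharp J}\,\Omega\bigl(({}^tA^{-1}K')\cap\R^J;\theta'\bigr),\qquad\|A^{\pm1}\|\le(2n)^{Cn}.
\]
A dilate of ${}^tA^{-1}K'$ belongs to $\K(2,M')$ with $\log M'\le Cn^2(1+\log\lambda)$. The first assertion now follows from Lemma \ref{lm:pv}. The second follows from the first and \eqref{eq:trunc} by induction on $n$.
\end{proof}

\section{Product measures of convex bodies}\label{sec-5}

We now compare sums with integrals. The following notion covers both the absolutely convergent and the oscillating factors of a lattice sum. Put $\Sigma_T=W_{2T}\setminus W_T$.

\begin{definition}
A complex Radon measure $\sigma$ on $\R^d$ $(d\ge1)$ is \emph{tame} if, uniformly for $T\ge1$, compact convex sets $X\subset\R^d$ and Lipschitz functions $H$ on $X$,
\begin{gather}
|\sigma|(W_T)\ll(\log2T)^d,\label{eq:t1}\\
\int_{X\cap\Sigma_T}H\,d\sigma\ll\frac{(\log2T)^{d-1}}T\bigl(\sup|H|+T\Lip H\bigr).\label{eq:t2}
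\end{gather}
The unit mass on $\R^0$ is also called tame.
\end{definition}

Taking $H=1$ and cubes for $X$, we see that $\bar\sigma=\lim_{T\to\infty}\sigma(W_T)$ exists, and that
\begin{equation}\label{eq:mass}
\sigma(W_T)=\bar\sigma+O(T^{-1}(\log2T)^{d-1}).
\end{equation}
Sums of tame measures are tame. Let $\nu$ be the counting measure on $\Z$.

\begin{lemma}\label{lm:tame}
{\rm(i)} If $\sigma_1$ and $\sigma_2$ are tame, so is $\sigma=\sigma_1\times\sigma_2$, and $\bar\sigma=\bar\sigma_1\bar\sigma_2$.

{\rm(ii)} If $|\sigma|(W_1)\ll1$ and $|\sigma|(\Sigma_T)\ll T^{-1}(\log2T)^{d-1}$, then $\sigma$ is tame.

{\rm(iii)} The following measures on $\R$ are tame:
\[
e(\vartheta x)q(x)\,dx\ \ (\vartheta\ne0),\qquad e(\vartheta x)q(x)\,d\nu\ \ (\vartheta\notin\Z),\qquad q(x)(d\nu-dx).
\]
In {\rm(i)} and {\rm(ii)} the resulting constants depend only on the given constants and the dimensions.
\end{lemma}

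\begin{proof}
In a product space, $\Sigma_T$ is the disjoint union of $\Sigma_T\times W_{2T}$ and $W_T\times\Sigma_T$. On each part, integrate first over the factor $\Sigma_T$, applying \eqref{eq:t2} to the slices of $X$, and then use \eqref{eq:t1} for the other factor. This proves (i), and (ii) is immediate. Each measure in (iii) satisfies \eqref{eq:t1}, and by partial integration or summation it gives mass $O(1/T)$ to every interval in $\Sigma_T$. One more integration by parts yields \eqref{eq:t2}.
\end{proof}

\begin{prop}\label{prop:prod}
Let $l+d=r$, let $\sigma$ be tame on $\R^d$, and let $b\ll\rho$ be a measurable function on $\R^l$. For $K\in\K(R,M)$,
\begin{equation}\label{eq:prod}
\int_Kb(x)\,dx\,d\sigma(t)=\bar\sigma\int_{K\cap\R^l}b(x)\,dx+O(E_l).
\end{equation}
In particular,
\begin{equation}\label{eq:prod2}
\int_Kq(x_1)\cdots q(x_l)\,dx\,d\sigma(t)=\bar\sigma\,\Omega(K\cap\R^l;0)+O(E_l).
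\end{equation}
The constants depend only on $r$ and on those in the hypotheses.
\end{prop}

\begin{proof}
For $d=0$, \eqref{eq:prod} is trivial. Let $d\ge1$, and consider first the part $|t|>R/2$. For fixed $x$, apply \eqref{eq:t2} to the convex set $\{t\mid(x,t)\in K\}$, with $H=1$ and $T=2^jR/2$ $(j\ge0)$. The sum over $j$ is $O(R^{-1}(\log R)^{d-1})$. Integration over $x\in W_M$ gives $O(E_l)$.

With $G$ and $L$ as in Lemma \ref{lm:slice}, the remaining part is
\[
G(0)\sigma(W_{R/2})+\int_{W_{R/2}}(G(t)-G(0))\,d\sigma(t).
\]
The first term is $\bar\sigma G(0)+O(E_l)$ by \eqref{eq:mass}. To treat the second, divide $W_{R/2}$ into a cube $W_{T_0}$ with $1\le T_0<2$ and $O(\log R)$ shells $\Sigma_T$. The cube contributes $O(L)$. For each shell we have $|G-G(0)|\le2TL$ on $W_{2T}$, so by \eqref{eq:t2} it contributes $O(L(\log R)^{d-1})$. The total is
\[
\ll R^{-1}(\log M)^{l-1}(\log R)^d\le E_l.
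\]
This proves \eqref{eq:prod}. Combining it with \eqref{eq:trunc} at $\theta=0$, we obtain \eqref{eq:prod2}.
\end{proof}

\section{Proof of Theorem \ref{thm:conv} and Theorem \ref{thm:bdd}}\label{sec-6}

Fix $B\in\mathscr B$, and introduce the coordinates
\[
u_f=\langle\vec f,\bx\rangle,\qquad\theta_f=\langle\y,\vec f^B\rangle\qquad(f\in B),
\]
so that $\langle\y,\bx\rangle=\langle\theta,u\rangle$. Then $\Z^r$ becomes a lattice $\Gamma\subset\R^B$, of covolume $D$ say, whose dual lattice is
\[
\Gamma^*=\{(\langle\bm,\vec f^B\rangle)_{f\in B}\mid\bm\in\Z^r\}.
\]
We identify $K$ with its image, so that $\omega_J(K)=\Omega(K\cap\R^J;0)$ for $J\subset\tL$. The change of coordinates alters $R$ and $M$ by bounded factors only. Taking $R_0$ large, we may therefore assume that $K\in\K(R,M)$ in the new coordinates, with $R\ge4$.

The forms in $\Lambda\setminus P$ depend only on $u'=(u_f)_{f\in B\setminus P}\in\R^d$, where $d=r-\sharp P$. Put $e_g=1$ if $k_g=1$ and $e_g=2$ otherwise, and let
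\[
\mathfrak m(u')=\prod_{g\in\Lambda\setminus P}(1+|\langle\vec g,\bx\rangle|)^{-e_g}.
\]

\begin{lemma}\label{lm:abs}
Let $d\ge1$ and $T\geq1$. The integral of $\mathfrak m$ over $\Sigma_T$, and its sum over $\Sigma_T\cap\Z^d$, are $O(T^{-1}(\log2T)^{d-1})$.
\end{lemma}

\begin{proof}
Given $u'\in\Sigma_T$, choose $g\in B\setminus P$ with $|u_g|>T$. If $k_g\ne1$, put $B'=B$. If $k_g=1$, then $g\notin\tL$, and we take $B'\in\mathscr B$ with $g\notin B'$. In both cases
\[
\mathfrak m(u')\le T^{-1}\prod_{h\in B'\setminus P}(1+|\langle\vec h,\bx\rangle|)^{-1}.
\]
The $d$ forms on the right are coordinates on $\R^d$. On $\Sigma_T$ all of them are $O(T)$, and one of them has modulus $\gg T$. So for each of the finitely many $B'$ the integral of the product is $O((\log2T)^{d-1})$. The bound for the sum follows, since $\mathfrak m$ varies by a bounded factor on unit cubes.
\end{proof}

The rest of the proof is in three steps.

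\medskip
{\it The first step.} We replace the summand by a smooth function. For each $f\in\Lambda$ there is a smooth function $h_f$ on $\R$ such that
\[
h_f(\langle\vec f,\bv\rangle)=p_{k_f}(f(\bv))\quad(\bv\in\Z^r),\qquad
h_f(x)=p_{k_f}(x+\dot f)\quad(|x|\text{ large}).
\]
Indeed, if $\dot f\notin\R$ the second formula can be used for all $x$. Otherwise the numbers $\langle\vec f,\bv\rangle$ form a discrete set by admissibility, and it suffices to modify that formula near $x=-\dot f$. Put
\[
a(u)=\prod_{f\in\Lambda}h_f(\langle\vec f,\bx\rangle)=a_0(u')\prod_{f\in P}h_f(u_f).
\]
For every multi-index $\alpha$ we have $\partial^\alpha a\ll\rho$ and $\partial^\alpha a_0\ll\mathfrak m$. For $f\in P$, the function $h_f-q$ and the derivatives of $h_f$ of positive order are $O((1+|x|)^{-2})$.

By Lemmas \ref{lm:abs} and \ref{lm:tame}, the measure $\partial^\alpha a(u)e(\langle\theta,u\rangle)\,du$ is therefore a sum over $J\subset P$ of the measures $\prod_{f\in J}q(u_f)e(\theta_fu_f)\,du_f$, each multiplied by a measure on $\R^{B\setminus J}$ which is tame uniformly in $\theta$. From \eqref{eq:prod} and Proposition \ref{prop:unif} we obtain
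\begin{equation}\label{eq:step1}
\int_K\partial^\alpha a(u)e(\langle\theta,u\rangle)\,du\ll_\alpha\Theta:=(1+\log\lambda)^{\sharp P}+E_{r-1},
\end{equation}
uniformly in $\theta$.

\medskip
{\it The second step.} We smooth the boundary of $K$ and apply Poisson summation. Fix a smooth function $\psi$ supported in $W_1$ with $\int\psi=1$, and put
\[
\chi=1_K*\psi,\qquad I(K;\theta)=\int a(u)\chi(u)e(\langle\theta,u\rangle)\,du.
\]
Let $Y_j=(1+j/R)K\setminus(1-j/R)K$. Since $W_1\subset R^{-1}K$, the bounded functions $\chi-1_K$ and $\partial^\alpha\chi$ $(\alpha\ne0)$ vanish outside $Y_1$, and $Y_1+W_1\subset Y_2$. By Lemma \ref{lm:shell},
\begin{equation}\label{eq:layer}
\sum_{u\in\Gamma\cap Y_1}\rho(u)\ll\int_{Y_2}\rho(u)\,du\ll E_{r-1}.
\end{equation}
Hence, uniformly in $\theta$,
\begin{align}
I(K;\theta)&=\int_Ka(u)e(\langle\theta,u\rangle)\,du+O(E_{r-1}),\label{eq:I}\\
Z(K;\y)&=\frac1D\sum_{\gamma\in\Gamma^*}I(K;\theta+\gamma)+O(E_{r-1}).\label{eq:poisson}
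\end{align}
Integrate by parts $r+1$ times in $I(K;\theta)$. The terms in which $\chi$ is differentiated are $O(E_{r-1})$ by \eqref{eq:layer}. In the remaining term we replace $\chi$ by $1_K$, at the same cost, and use \eqref{eq:step1}. This gives
\begin{equation}\label{eq:decay}
I(K;\theta)\ll(1+|\theta|)^{-r-1}\Theta.
\end{equation}
Theorem \ref{thm:bdd} follows from \eqref{eq:poisson} and \eqref{eq:decay}.

\medskip
{\it The third step.} We replace $K$ by $NK$ and let $N\to\infty$. Then $E_{r-1}\to0$ and $\Theta$ stays bounded. For $f\in P$ put
\[
\widehat h_f(\vartheta)=\lim_{T\to\infty}\int_{-T}^Th_f(x)e(\vartheta x)\,dx
=\pi\ii\sgn\vartheta-\tau_0(\vartheta)+\widehat{h_f-q}(\vartheta).
\]
The last two terms are continuous in $\vartheta$. If $\theta_f\ne0$, the measure $h_f(x)e(\theta_fx)\,dx$ is tame. If $\theta_f=0$, it is the sum of $q(x)\,dx$ and a tame measure. In both cases the tame part $\sigma$ has $\bar\sigma=\widehat h_f(\theta_f)$. By \eqref{eq:I}, \eqref{eq:prod2} and \eqref{eq:moment},
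\begin{align*}
\lim_{N\to\infty}I(NK;\theta)
&=\widehat{a_0}(\theta')\sum_{\substack{J\subset P\\ \theta_f=0\ (f\in J)}}\omega_J(K)\prod_{f\in P\setminus J}\widehat h_f(\theta_f)
=\sum_\ep w_\ep(K)A^\ep(\theta),
\end{align*}
where $\theta'=(\theta_f)_{f\in B\setminus P}$ and
\[
A^\ep(\theta)=\widehat{a_0}(\theta')\prod_{f\in P}\lim_{c\to0+}\widehat h_f(\theta_f+c\ep_f).
\]
When all $\theta_f\ne0$, the limit is simply $A^\ep(\theta)$, for any $\ep$. So \eqref{eq:decay} gives $A^\ep(\theta)\ll(1+|\theta|)^{-r-1}$ at such points, and then at all points by taking one-sided limits. Dominated convergence in \eqref{eq:poisson} shows that $S_K(\y)$ exists and satisfies \eqref{eq:main}, if we define
\begin{equation}\label{eq:Sep}
S^\ep(\y)=\frac1D\sum_{\gamma\in\Gamma^*}A^\ep(\theta+\gamma).
\end{equation}

Let $\mathbf z\to0$ in such a way that the signs $s_f=\sgn\langle\mathbf z,f^*\rangle$ $(f\in\tL)$ stay fixed. Let $s\circ\ep$ have the entry $s_f$ if $s_f\ne0$, and $\ep_f$ otherwise. Termwise passage to the limit in \eqref{eq:Sep} gives
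\begin{equation}\label{eq:sector}
S_K(\y+\mathbf z)\longrightarrow\sum_\ep w_\ep(K)S^{s\circ\ep}(\y).
\end{equation}
If no $s_f$ vanishes, the right-hand side is $S^s(\y)$. This proves Theorem \ref{thm:conv}(i).

If all $S^\ep(\y)$ are equal, then $S_K(\y)$ is independent of $K$ by \eqref{eq:main}, and $S_K$ is continuous at $\y$ by \eqref{eq:sector}. Conversely, continuity of one $S_K$ at $\y$ forces the one-sided limits to be equal. Suppose next that $S_K(\y)$ is independent of $K$. For the box $-1\le u_f\le\exp(x_f)$ $(f\in B)$ we have $\omega_J=\prod_{f\in J}x_f$, so \eqref{eq:main} is a polynomial in the $x_f$. As it is constant, $\sum_\ep S^\ep(\y)\prod_{f\in J}\ep_f=0$ for all $J\ne\emptyset$, and $S^\ep(\y)$ is independent of $\ep$. Finally, if $P(\y)=\emptyset$, then $\theta_f+\gamma_f\ne0$ for all $f\in P$ and $\gamma\in\Gamma^*$, so no term of \eqref{eq:Sep} depends on $\ep$. The proof of Theorem \ref{thm:conv} is complete.

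\section{Proof of Theorem \ref{thm:int}}\label{sec-7}

{\it Proof of} (i). Let $\phi=\phi(\ep)$. The translates by $\Z^r$ of the hyperplanes spanned by vectors of $\Lambda$ form a locally finite family, and $\phi$ is parallel to none of them. So $\y+c\phi$ avoids all of them for small $c>0$, and \eqref{eq:KMT} holds at that point. In view of \eqref{eq:main}, it is enough to show that the Taylor coefficients of $F_\phi(\bt,\y+c\phi)$ tend to those of $F_\phi(\bt,\y)$ as $c\to0+$.

Let $\Pi(\bt)$ be the product of the denominators in \eqref{eq:F}. It is a non-zero entire function independent of $\y$; let $o$ be its order of vanishing at $0$. By definition, $\{\y+c\phi+\bm\}_{B,f}\to\{\y+\bm\}_{B,f}$, so the Taylor coefficients of $\Pi F_\phi$ converge. Multiplication by $\Pi$ is an injective linear map from power series truncated above degree $j$ to power series truncated above degree $j+o$. These spaces are finite-dimensional, so the Taylor coefficients of $F_\phi$ converge as required.

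\medskip
{\it Proof of} (ii). We keep the notation of Section \ref{sec-6}. Now $\Gamma$ is a subgroup of index $D$ in $\Z^B$. Detecting it by characters, as in \cite[Section 4]{KMT}, we have
\[
Z(K;\y)=\frac1D\sum_{\gamma\in\Gamma^*/\Z^B}\ \sum_{u\in K\cap\Z^B}a(u)e(\langle\theta+\gamma,u\rangle).
\]
The inner sum is the mass of $K$ for a product measure. Its factor on $\R^d$ is tame by Lemmas \ref{lm:abs} and \ref{lm:tame}(ii). The factor belonging to $f\in P$ is $h_f(x)e((\theta_f+\gamma_f)x)\,d\nu$. By Lemma \ref{lm:tame} it is tame if $\theta_f+\gamma_f\notin\Z$, and is otherwise the sum of $q(x)\,dx$ and a tame measure. In the latter case $\langle\y+\bm,f^*\rangle$ is an integer $j$ for some $\bm\in\Z^r$. Then $\y+\bm-j\vec f\in\mathfrak H_f$, and so $f\in P(\y)$.

Expanding the product and applying \eqref{eq:prod2}, we obtain
\[
Z(K;\y)=\sum_{J\subset P(\y)}b_J\,\omega_J(K)+O(E_{\sharp P(\y)})
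\]
with coefficients $b_J$ independent of $K$. Apply this to $NK$ and let $N\to\infty$. Since $\omega_J(NK)=\omega_J(K)$, the main term is equal to $S_K(\y)$.

\medskip
{\it Proof of} (iii). Let $y_j=0$ for $j\le m$ and $y_j=1/3$ for $j>m$. Choose an integer $N\equiv1\pmod3$ with $2rR\le N\le4rR$, and put
\begin{align*}
K_0&=\Bigl\{u\Bigm||u_j|\le M\ (j\le m),\ \sum_{j>m}|u_j|\le N\Bigr\},\\
X&=\Bigl\{u\in K_0\Bigm|u_j\ge1\ (1\le j\le r),\ \sum_{j>m}u_j=N\Bigr\}.
\end{align*}
For $0<\delta\le1/2$, the symmetric bodies
\[
K_1=(1-\delta)K_0,\qquad K_2=\Conv(K_1\cup X\cup(-X))
\]
belong to $\K(R,M)$, and $K_2$ meets the boundary of $K_0$ exactly in $X\cup(-X)$. For small $\delta$, all interior lattice points of $K_0$ lie in $K_1$. Then
\[
Z(K_2;\y)-Z(K_1;\y)=\bigl(e(1/3)+(-1)^re(-1/3)\bigr)\sum_{u\in X\cap\Z^r}\frac1{u_1\cdots u_r}.
\]
The first factor has modulus at least $1$. Keeping only the terms with $u_j\le N/r$ for $m<j<r$, we see that the sum is at least
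\[
(\log M)^m(\log(N/r))^{r-1-m}/N\ge E_m/(4r).
\]
On the other hand $S_{K_2}(\y)-S_{K_1}(\y)\to0$ as $\delta\to0$, by \eqref{eq:main} and the continuity in Lemma \ref{lm:pv}. So for small $\delta$ one of $K_1$, $K_2$ has the required property. This completes the proof of Theorem \ref{thm:int}.

\begin{remark}\label{rem:sharp}
For symmetric $K$, the values $S_K(\y)$ are bounded uniformly in $K$ by Proposition \ref{prop:unif}. Hence (iii) with $m=r-1$ shows that the second term of \eqref{eq:bdd} cannot be reduced. In particular, for $r\ge2$ the partial sums over all symmetric convex bodies are unbounded, although the corresponding integrals are bounded. The first term cannot be reduced either: for the same $\Lambda$ and $K=[-R,\lambda R]^r$ we have $Z(K;0)\to(\log\lambda)^r$ as $R\to\infty$.
\end{remark}

\section{Proof of Theorem \ref{thm:wt}}\label{sec-8}

{\it Proof of} (i). The weights depend only on the symmetric body $\{u\in\R^{\tL}\mid\sum u_ff^*\in K\}$. If $n<3$, we take its product with a cube of dimension $3-n$; the old weights are sums of the new ones. So we may assume that this body is the unit ball of a norm $\|\cdot\|$ on $\R^3$.

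In the integral defining $\omega_{\{1,2\}}$, restrict to $u_1>0$ by symmetry, put $u_2=\pm su_1$ with $s>0$, and integrate over $u_1$. This gives
\begin{equation}\label{eq:planar}
\omega_{\{1,2\}}=2\int_0^\infty\log\frac{\|(1,-s,0)\|}{\|(1,s,0)\|}\,\frac{ds}s.
\end{equation}
The passage to the limit $\delta\to0$ is justified because truncation does not increase the modulus of the logarithm, which is $O(\min(s,1/s))$.

Kalton, Koldobsky, Yaskin and Yaskina \cite[Definition 2.1 and Corollary 4.3]{KKYY} proved that every three-dimensional normed space embeds in $L_0$. That is, there are a probability measure $\mu$ on the unit sphere and a constant $c$ such that
\[
\log\|u\|=\int\log|\langle u,\xi\rangle|\,d\mu(\xi)+c\qquad(u\ne0).
\]
As the left-hand side is finite, $\mu$ gives no mass to any great circle. For $\xi_1\xi_2\ne0$ we have
\[
\int_0^\infty\log\Bigl|\frac{\xi_1-s\xi_2}{\xi_1+s\xi_2}\Bigr|\frac{ds}s=-\frac{\pi^2}2\sgn(\xi_1\xi_2),
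\]
and the integrand has constant sign. So Fubini's theorem applies to \eqref{eq:planar}, and gives $\omega_{\{i,j\}}=-\pi^2\int\sgn(\xi_i\xi_j)\,d\mu$ for each pair. Therefore
\[
w_\ep=\frac18\int\Bigl(1+\sum_{i<j}\ep_i\ep_j\sgn(\xi_i\xi_j)\Bigr)d\mu
=\frac12\,\mu\{\xi\mid(\sgn\xi_j)_j=\pm\ep\}\ge0.
\]
We note that this has the same form as Sczech's formula, in which the role of $\mu$ is played by equal point masses at the linear factors of $Q$.

\medskip
{\it Proof of} (ii). By \eqref{eq:weight} and Proposition \ref{prop:unif},
\[
\sum_\ep|w_\ep(K)|\le\sum_J\pi^{-\sharp J}|\omega_J(K)|\le(2n)^{Cn}.
\]
For $n\ge4$, \eqref{eq:neg} shows that the cube can have a negative weight, so $c_n>1$. Further, \eqref{eq:moment} and \eqref{eq:cube} give $c_n\ge(l-1)!/\pi^l$ for every even $l$ with $2\le l\le n$. Hence $\log c_n\asymp n\log n$.

\medskip
{\it Proof of} (iii). By \eqref{eq:weight}, Lemma \ref{lm:fourier} and \eqref{eq:cov}, we have $w_\ep(K)=\mathcal M_K(g)$, where
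\[
g(\xi)=\prod_{f\in\tL}\frac{1-\ep_f\sgn\langle\xi,f^*\rangle}2\qquad(\xi\in V).
\]
Almost everywhere, $g$ is the indicator function of the cone opposite to that in the statement. Let $K$ be the Euclidean ball and take $\kappa$ radial. Then $\widehat{1_K}(\xi)\widehat\kappa(s\xi)$ is radial, and has integral $1$ for small $s$ by Fourier inversion. Its integral over a cone is thus the proportion of the sphere lying in that cone. This completes the proof of Theorem \ref{thm:wt}.

\end{document}
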